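\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\spc}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\calclayout

\begin{document}

\title{Points of bounded degree in Hodge loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
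\keywords{Hodge locus, likely intersection, Zilber--Pink, Mordell--Weil group, Shimura variety}
\subjclass[2020]{11G18, 11G10, 14G05}

\begin{abstract}
The Hodge locus of a family of abelian varieties is often Zariski dense, but its points of bounded degree are expected not to be. Cadoret and Tamagawa proved this when the base is a curve. We deduce cases in every dimension from the recently proved Zilber--Pink conjecture for mixed Shimura varieties. For rational points we settle the question for all bases of maximal Albanese dimension. For points of any bounded degree we treat the intersections with special subvarieties of complementary dimension, when the base has a non-constant map to an abelian variety which respects its Hecke symmetries. The method also applies over some infinite extensions of $\Q$, and gives bounds which depend on the field only through a Mordell--Weil rank.
\end{abstract}

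\maketitle

\section{Introduction}

\subsection{The Hodge locus and its points of bounded degree}
Varieties are complex and irreducible, subvarieties are locally closed, and density refers to the Zariski topology. Fields are subfields of $\C$.

Let $S$ be a connected pure Shimura variety, such as the moduli space $\mathcal A_g$ or a power of the modular curve $Y(1)$. We write $\spc{V}$ for the smallest special subvariety containing a subvariety $V$, and call $V$ \emph{Hodge generic} if $\spc V=S$. Given a morphism $\varphi:V\to S$, usually an inclusion, and a point $x\in V$, put
\[ c(x):=\dim\spc{\varphi(V)}-\dim\spc{\varphi(x)}. \]
The points with $c(x)>0$ form the \emph{Hodge locus} of $V$. Those with $c(x)>\dim V$ are the unlikely intersections. The remaining ones are likely intersections, and they are often dense \cite{ES}. One expects that this can only happen because their degrees grow.

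\begin{problem}\label{problem}
Let $V$ be defined over a finitely generated field $K$, and let $d\geq1$. Show that the points $x$ of the Hodge locus with $[K(x):K]\leq d$ are not dense in $V$.
\end{problem}

For abelian schemes over curves this follows from the uniform open image theorem of Cadoret and Tamagawa \cite{CT}. For certain curves in $Y(1)^m$ height bounds give polynomial lower bounds for the degrees; see \cite{HP,DawOrr,Papas}. In higher dimension the Hodge locus is known to be sparse in several senses \cite{Andre,Masser,MP}, but these results do not give non-density. The general problem is very strong. For $V=Y(1)^2$ it contains the uniform boundedness of cyclic isogenies of non-CM elliptic curves. For subvarieties of $\mathcal A_g$ it leads to Coleman's conjecture on endomorphism rings, for which see \cite{OSZ}.

The unlikely intersections are the subject of Pink's conjecture \cite{Pink}, a proof of which was released in December 2026.

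\begin{theorem}[Zilber--Pink, \cite{OpenAI}]\label{ZP}
Let $Z$ be a subvariety of a connected mixed Shimura variety. The points $z\in Z$ with $\dim\spc Z-\dim\spc z>\dim Z$ are not dense in $Z$.
\end{theorem}

See \cite[\S1]{DO} for an account of this result and of an announcement by Alp\"oge. The statement over $\C$ reduces to the one over $\overline\Q$ by \cite[Theorem 10.7]{BD} and \cite[Theorem 7.2]{DO}. Both \cite{OpenAI} and \cite{DO} are recent preprints. All our theorems depend on Theorem \ref{ZP}, and we use nothing else from those papers.

\subsection{Traces and symmetries}
Theorem \ref{ZP} does not apply to likely intersections as it stands. We make some of them unlikely by adding an arithmetic condition.

\begin{definition}
\begin{itemize}[leftmargin=0.5cm]
\item[]
\item A \emph{split semiabelian variety} $A$ is the product of an abelian variety and a torus. We write it additively. A subgroup $\Gamma\subseteq A$ has \emph{finite rank} if $\dim_\Q\Gamma\otimes\Q<\infty$.
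\item Let $\alpha:V\to A$ be a morphism over $K$ and let $x\in V(\overline K)$. The \emph{trace} $\Tr\alpha(x)\in A(K)$ is the sum of the $\alpha(x')$ over the distinct $K$-conjugates $x'$ of $x$.
\item Let $V\subseteq S$ be Hodge generic. A \emph{symmetry} of $V$ is a closed subvariety $Y\subseteq V\times V$ which dominates both factors and is not Hodge generic in $S\times S$.
\item The morphism $\alpha$ \emph{respects} $Y$ if $\alpha(x)-\alpha(y)$ is constant for $(x,y)\in Y$.
\end{itemize}
\end{definition}

Every $\alpha$ respects the diagonal. If the adjoint group of $S$ is $\Q$-simple, any other symmetry comes from a generalised Hecke correspondence under which $V$ is a component of its own image. Remark \ref{criterion} gives a way of ruling these out.

\subsection{Main results and key ideas of the proofs}
Our first result settles Problem \ref{problem} for $d=1$ and all bases of maximal Albanese dimension.

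\begin{theorem}\label{rational}
Let $V$ be a variety over a finitely generated field $K$ with a generically finite $K$-morphism $\alpha$ to an abelian variety, and let $\varphi:V\to S$ be any morphism. Then the $K$-points of the Hodge locus are not dense in $V$. If $\alpha$ is quasi-finite, only finitely many special subvarieties occur as $\spc{\varphi(x)}$ with $x\in V(K)$.
\end{theorem}

The set $V(K)$ itself may be dense here, for instance when $V$ is open in an abelian variety. Our main result concerns points of arbitrary degree.

\begin{theorem}\label{main}
Let $V\subseteq S$ be Hodge generic of dimension $n$. Let $\alpha:V\to A$ be a morphism to a split semiabelian variety which respects every symmetry of $V$, and put $a:=\dim\alpha(V)$. Let $K$ be a field over which $V$, $A$, $\alpha$ and the canonical model of $S$ are defined. Then, for every $d\geq1$ and every subgroup $\Gamma\subseteq A$ of finite rank, the set
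\[ \{x\in V(\overline K):\ [K(x):K]\leq d,\ \Tr\alpha(x)\in\Gamma,\ c(x)>n-a/d\} \]
is not dense in $V$.
\end{theorem}

If $A(K)$ has finite rank, we take $\Gamma=A(K)$ and the trace condition disappears. So if $A$ is abelian, $K$ is finitely generated and $\alpha$ is non-constant, then \emph{the points of bounded degree at which $V$ meets special subvarieties of complementary dimension are not dense}. If $A$ is a torus and $K$ is a number field, the theorem applies in the same way to the points at which $\alpha$ takes unit values.

The field $K$ need not be finitely generated, and this gives information beyond \cite{CT} even for curves. The following example is proved in Section \ref{sec-modular}.

\begin{corollary}\label{example}
Let $p$ be a prime and $d\geq1$. The curve $v^2+uv+v=u^3$ has only finitely many points of degree at most $d$ over $\Q(\mu_{p^\infty})$ for which $u+\frac12$ and $v+\frac12$ are the $j$-invariants of isogenous elliptic curves.
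\end{corollary}

In Section \ref{sec-uniform} we prove that the images under $\alpha$ of points with $c(x)\geq n$ are linearly independent outside a proper closed subset, and deduce bounds which are uniform in $K$. We do not solve Problem \ref{problem} in general. In particular, our method says nothing about rational points on a base with trivial Albanese variety.

Here is the idea behind Theorem \ref{main}, for $c(x)=n$. The $d$ conjugates of $x$ form a point of $V^d$ on a special subvariety of codimension $dn$. This intersection is still likely. But the sum of the conjugates under $\alpha$ lies in $\Gamma$, and membership of $\Gamma$ becomes a special condition once generators of $\Gamma$ are adjoined as constant coordinates. This extra condition makes the intersection unlikely. It remains to deal with the possibility that the tuples of conjugates fill out only a small subvariety of $V^d$, and this is where symmetries enter.

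The ingredients have earlier sources. Summing conjugates in an abelian variety is the classical approach to points of bounded degree on curves; see \cite{Frey}. Adjoining generators of $\Gamma$ is how Zilber \cite{Zilber} and Pink \cite{Pink} derive Mordell--Lang from their conjectures, and Barroero and Dill develop it systematically in \cite{BD2}. Theorem \ref{rational} is a direct application of that device. The closest precedents for Section \ref{sec-uniform} are the independence theorems for CM points of Buium and Poonen \cite{BP} and of Pila and Tsimerman \cite{PT}.

\section{Points lying over a group of finite rank}\label{sec-gamma}

We use the following standard facts. For the first two see \cite{PinkThesis,PinkComb,BD}; the third follows from the theory of conjugation of Shimura varieties \cite[Chapter II]{Milne}.

\begin{enumerate}[label=(F\arabic*),leftmargin=1.1cm]
\item Components of intersections of special subvarieties are special. So are images, and components of preimages, of special subvarieties under Shimura morphisms. In particular, $f(\spc Z)=\spc{f(Z)}$ for a Shimura morphism $f$.
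\item Let $f$ be a Shimura morphism whose target has datum $(P_0,X_0)$. Let $W$ be the special subvariety given by a subdatum $(Q,X_Q)$, and put $R:=\ker(Q\to P_0)$. The connected components of the fibres of $X_Q\to X_0$ are orbits of $R(\R)^+U_R(\C)$, where $U_R$ is the weight $-2$ part of $R$. In particular, all fibres of $W\to f(W)$ have the same dimension.
\item If the canonical model of $S$ is defined over $K$, then $\Aut(\C/K)$ permutes the special subvarieties of $S$.
\end{enumerate}

By a \emph{proper coset} we mean a translate of a proper connected algebraic subgroup. A connected algebraic subgroup of a split semiabelian variety is again split. This follows from Goursat's lemma, as an abelian variety and a torus have no non-trivial common quotient.

\begin{proposition}\label{gamma}
Let $A$ be a split semiabelian variety and $\Gamma\subseteq A$ a subgroup of finite rank. Let $\varphi:Z\to S$ and $s=(s_1,\dots,s_N):Z\to A^N$ be morphisms such that $s(Z)$ lies in no proper coset, and let $c\geq0$. Suppose that for a dense set of $z\in Z$ we have $c(z)\geq c$ and
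\[ u_1s_1(z)+\dots+u_Ns_N(z)\in\Gamma \]
for some non-zero $u\in\Z^N$, which may depend on $z$. Then $c+\dim A\leq\dim Z$.
\end{proposition}

\begin{proof}
Write $A=A'\times\gm^t$. After choosing a polarisation and a level structure, $A'$ is a fibre of the universal abelian scheme $\mathcal U$ over a connected Siegel variety. Put $\mathcal G:=\mathcal U\times\gm^t$. The fibre powers $\mathcal G^k$ over the Siegel variety are connected mixed Shimura varieties, and the maps between them given by integer matrices are Shimura morphisms.

Choose $\gamma_1,\dots,\gamma_r\in\Gamma$ spanning $\Gamma\otimes\Q$, with $r\geq 1$, and view $\gamma=(\gamma_1,\dots,\gamma_r)$ as a point of $\mathcal G^r$. Let $\tilde Z\subseteq S\times\mathcal G^{N+r}$ be the closure of the image of
\[ z\mapsto\tilde z:=(\varphi(z),s(z),\gamma). \]
Put $W:=\spc{\tilde Z}$, and let $W_0$ be its image in $S\times\mathcal G^r$. We claim that
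\begin{equation}\label{fibre}
\dim W=\dim W_0+N\dim A.
\end{equation}

Let $G$, $P$ and $P_0$ be the groups in the data of $S$, $\mathcal G^{N+r}$ and $\mathcal G^r$. Then $L:=\ker(P\to P_0)$ is a vector group, isomorphic to $H_1(A^N,\Q)$. Let $(Q,X_Q)$ be a subdatum giving $W$, with $Q\subseteq G\times P$. Put $R:=\ker(Q\to P_0)\subseteq G\times L$, and let $L'$ be the projection of $R$ to $L$.

Since $Q$ normalises $L'$, each point of $X_Q$ above $\gamma$ identifies $L'$ with a mixed Hodge substructure of $H_1(A^N,\Q)$. This is the first homology of a connected algebraic subgroup of $A^N$, which is proper if $L'\neq L$. By (F2), the fibre of $W$ over $\gamma$ projects into countably many cosets of these subgroups. These cosets cover $s(Z)$, so by irreducibility one of them contains $s(Z)$. Hence $L'=L$.

The image of $Q$ in $G$ is reductive because $S$ is pure. The group $R/(R\cap L)$ embeds in it as a normal subgroup, so it is reductive too. Since $L'=L$, the unipotent group $L/(R\cap L)$ is a quotient of $R/(R\cap L)$, and is therefore trivial. Thus $L\subseteq Q$, and $L$ is the kernel of $Q\to G\times P_0$. Now (F2) gives \eqref{fibre}.

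Let $z$ be in the given dense set. After multiplying $u$ by a positive integer we have $\sum_iu_is_i(z)=\sum_jv_j\gamma_j$ with $v_j\in\Z$. The same linear equation defines a subgroup scheme $H\subseteq\mathcal G^{N+r}$. Its components are special and, as $u\neq0$, its fibres over $\mathcal G^r$ have dimension $(N-1)\dim A$.

By (F1) the image of $W_0$ in $S$ is $\spc{\varphi(Z)}$. So by (F2) the preimage of $\spc{\varphi(z)}$ in $W_0$ has dimension at most $\dim W_0-c$. The point $\tilde z$ lies in $W\cap(\spc{\varphi(z)}\times H)$, whose components are special. Therefore
\[ \dim\spc{\tilde z}\leq\dim W_0-c+(N-1)\dim A=\dim W-c-\dim A. \]
The points $\tilde z$ are dense in $\tilde Z$, so Theorem \ref{ZP} gives $c+\dim A\leq\dim\tilde Z\leq\dim Z$.
\end{proof}

\begin{corollary}\label{one}
Let $A$, $\Gamma$ and $\varphi$ be as above, and let $s:Z\to A$ be any morphism. If the points with $c(z)\geq c$ and $s(z)\in\Gamma$ are dense in $Z$, then $c\leq\dim Z-\dim s(Z)$.
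\end{corollary}

\begin{proof}
Pick one such point $z_0$, and let $B$ be the smallest connected algebraic subgroup containing $s(Z)-s(z_0)$. Apply Proposition \ref{gamma} with $N=1$ to $s-s(z_0):Z\to B$ and $\Gamma\cap B$. It remains to note that $\dim B\geq\dim s(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Let $A$ be the target of $\alpha$. The group $\Gamma:=A(K)$ is finitely generated, by N\'eron's extension of the Mordell--Weil theorem. As $\dim\alpha(V)=\dim V$, Corollary \ref{one} shows that the points of $\alpha^{-1}(\Gamma)\supseteq V(K)$ with $c(x)\geq1$ lie in a proper closed subset $V'$. At the other points of $\alpha^{-1}(\Gamma)$ we have $\spc{\varphi(x)}=\spc{\varphi(V)}$. If $\alpha$ is quasi-finite, the same argument applies to each component of $V'$, and we conclude by induction on the dimension.
\end{proof}

\begin{remark}
The Hodge generic points of a special subvariety of a Siegel variety have isomorphic endomorphism rings. So, when $\alpha$ is quasi-finite, only finitely many geometric endomorphism rings occur among the fibres over $V(K)$ of a polarised abelian scheme. In the same way, only finitely many geometric N\'eron--Severi lattices occur in a family of polarised K3 surfaces. These are the predictions of the conjectures of Coleman and Shafarevich \cite{OSZ} for such fibres.
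\end{remark}

\section{Points of bounded degree in Shimura varieties}\label{sec-degree}

We need two lemmas. The first is a form of a well-known lemma of Ribet \cite{Ribet}.

\begin{lemma}\label{pairs}
Let $k\geq2$ and let $Z\subseteq S^k$ be a subvariety whose projection to each pair of factors is Hodge generic in $S^2$. Then $Z$ is Hodge generic in $S^k$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of the adjoint group of $S$. Let $\mathfrak h\subseteq\mathfrak g^k$ be the image of the Lie algebra of the generic Mumford--Tate group of $Z$. The hypothesis says that $\mathfrak h$ surjects onto each pair of factors, and we must show that $\mathfrak h=\mathfrak g^k$.

Given $\xi_2,\dots,\xi_k\in\mathfrak g$, choose $\eta_j\in\mathfrak h$ with first component $\xi_j$ and $j$-th component $0$. The iterated bracket of $\eta_2,\dots,\eta_k$ has as its first component the iterated bracket of the $\xi_j$, and its other components vanish. Since $\mathfrak g$ is perfect, these elements span the first factor. By symmetry $\mathfrak h$ contains every factor.
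\end{proof}

\begin{lemma}\label{tuples}
Let $V$ be defined over $K$, and let $\Sigma\subseteq V(\overline K)$ be a dense set of points of degree exactly $e$. Let $T\subseteq V^e$ consist of the tuples which list the conjugates of a point of $\Sigma$. Then some component of the closure of $T$ dominates every factor.
\end{lemma}

\begin{proof}
The components are defined over $\overline K$. If each has a non-dominant projection, there is a proper closed subset $V'\subseteq V$ over $\overline K$ containing at least one entry of every tuple in $T$. Then $\Sigma$ lies in the union of the finitely many $K$-conjugates of $V'$, a contradiction.
\end{proof}

We prove Theorem \ref{main} in a sharper form, which is needed in the next section.

\begin{theorem}\label{sharp}
Let $V\subseteq S$ be Hodge generic of dimension $n$, and let $\alpha:V\to A$ be a morphism to a split semiabelian variety, all defined over $K$. Put $a:=\dim\alpha(V)$. Let $\Gamma\subseteq A$ have finite rank, and let $\Sigma\subseteq V(\overline K)$ be a $\Gal(\overline K/K)$-stable set of points $x$ with
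\[ [K(x):K]\leq d,\qquad\Tr\alpha(x)\in\Gamma,\qquad c(x)>n-a/d. \]
Suppose that $\alpha$ respects every symmetry $Y$ in which $Y\cap\Sigma^2$ is dense. Then $\Sigma$ is not dense in $V$.
\end{theorem}

\begin{proof}
Let $c$ be the least integer greater than $n-a/d$, and suppose that $\Sigma$ is dense. Then its points of some degree $e\leq d$ are dense. Lemma \ref{tuples} gives a subvariety $Z\subseteq V^e$ which dominates every factor and has a dense subset $T_Z$ of tuples of conjugates. These tuples lie in $\Sigma^e$ and satisfy $\sum_i\alpha(x_i)\in\Gamma$.

For $i\neq j$ let $Z_{ij}\subseteq V^2$ be the closure of the projection of $Z$ to the factors $i$ and $j$. Form a graph on $\{1,\dots,e\}$ by joining $i$ and $j$ when $Z_{ij}$ is not Hodge generic in $S^2$. In that case $Z_{ij}$ is a symmetry in which $\Sigma^2$ is dense, so $\alpha(x_i)-\alpha(x_j)$ is constant on $Z$.

Suppose the graph has $k$ connected components, of sizes $m_1,\dots,m_k$. Renumber so that the vertex $i$ lies in the $i$-th component for $i\leq k$. Then there is $\beta\in A$ such that on $Z$ we have
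\[ \sum_{i=1}^e\alpha(x_i)=\beta+\sum_{i=1}^km_i\alpha(x_i)=:s(x_1,\dots,x_k). \]

Let $Z'\subseteq V^k$ be the closure of the projection of $Z$ to the first $k$ factors. It is Hodge generic in $S^k$. Indeed, $Z'=V$ if $k=1$, and otherwise Lemma \ref{pairs} applies, as no two of $1,\dots,k$ are joined. The projection of $T_Z$ is dense in $Z'$. At each of its points $s$ takes a value in $\Gamma$, and the point lies in $\spc{x_1}\times\dots\times\spc{x_k}$, which has codimension at least $kc$. Corollary \ref{one} gives
\begin{equation}\label{lower}
kc\leq\dim Z'-\dim s(Z').
\end{equation}

Since $Z'$ dominates the first factor, we can choose $z=(x_1,\dots,x_k)\in Z'$ such that the fibre of $\alpha$ through $x_1$ has dimension $n-a$ at $x_1$. The same holds for $m_1\alpha$, since multiplication by $m_1\geq 1$ is finite. Let $F$ be the fibre of $s|_{Z'}$ through $z$. On $F$ the last $k-1$ coordinates determine the value of $m_1\alpha$ at the first. So the fibre of $F\to V^{k-1}$ through $z$ has dimension at most $n-a$ at $z$. By the fibre dimension theorem,
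\[ \dim Z'-\dim s(Z')\leq\dim_zF\leq(k-1)n+(n-a)=kn-a. \]
Together with \eqref{lower} this gives $c\leq n-a/k\leq n-a/d$, contrary to the choice of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (F3), conjugate points have the same value of $c$. They also have the same degree and trace. So the set in question is Galois stable, and Theorem \ref{sharp} applies.
\end{proof}

\begin{remark}\label{criterion}
Let $S=\Lambda\backslash X$, where the group $G$ is adjoint and $\Q$-simple and $\Lambda$ is neat. Suppose the closure $\overline V$ has an analytic branch $b$ at a Hodge generic point, and that no other branch of $\overline V$, at any point, is isomorphic to $b$. Then the diagonal is the only symmetry of $V$.

Indeed, by Goursat's lemma a symmetry lies in the image of the graph of a $\Q$-automorphism $\theta$ of $(G,X)$. As it dominates both factors, $\theta$ maps some component of the preimage of $\overline V$ onto another. It must send a lift of $b$ to a lift of $b$. After composing with an element of $\Lambda$, it therefore fixes a Hodge generic point of $X$. It is then the identity on the Mumford--Tate group of that point, which is $G$.
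\end{remark}

\section{Points of bounded degree in $Y(1)^m$}\label{sec-modular}

Throughout this section $V\subseteq Y(1)^m=\C^m$ has dimension $n$, no coordinate is constant on $V$, and no modular equation $\Phi_N(x_i,x_j)=0$ with $i\neq j$ holds on $V$. Equations such as $x_1=y_1$ now produce symmetries which $\alpha$ will not usually respect. We show that these can be ignored.

\begin{definition}
\begin{itemize}[leftmargin=0.5cm]
\item[]
\item For a tuple $x$ of complex numbers, $\cl(x)$ is the number of isogeny classes of elliptic curves represented by its entries.
\item For a symmetry $Y$, let $I(Y)$ be the set of $i$ for which some equation $\Phi_N(x_i,y_j)=0$ holds on $Y$. We call $Y$ \emph{essential} if the coordinates $x_i$ with $i\in I(Y)$ are algebraically dependent on $V$.
\end{itemize}
\end{definition}

We have $\dim\spc x\leq\cl(x)$. The condition $\cl(x)\leq m-n$ says that the coordinates of $x$ are linked by $n$ independent isogenies.

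\begin{theorem}\label{modular}
Let $\alpha:V\to A$ be a non-constant morphism over $K$ to a split semiabelian variety which respects every essential symmetry. For every $d\geq1$ and every $\Gamma\subseteq A$ of finite rank, the set
\[ \Sigma:=\{x\in V(\overline K):\ [K(x):K]\leq d,\ \Tr\alpha(x)\in\Gamma,\ \cl(x)\leq m-n\} \]
is not dense in $V$.
\end{theorem}

\begin{proof}
The set $\Sigma$ is Galois stable, and its points have $c(x)\geq n>n-\dim\alpha(V)/d$. By Theorem \ref{sharp} it suffices to show that a symmetry $Y$ in which $\Sigma^2$ is dense is essential.

Put $I:=I(Y)$. No coordinate is constant on $Y$, and no modular equation links two of the $x_i$ or two of the $y_j$. So the modular equations on $Y$ match the $x_i$ with $i\in I$ bijectively with a set of coordinates $y_j$. Hence $\dim\spc Y=2m-|I|$, and $I\neq\emptyset$.

Let $\rho$ be the transcendence degree of $(x_i)_{i\in I}$ on $V$. On $Y$ this tuple is interalgebraic with the matching tuple of $y$-coordinates, so $\dim Y\leq2n-\rho$. If $(x,y)\in Y\cap\Sigma^2$, then $x$ and $y$ share an isogeny class, so $\cl(x,y)\leq2(m-n)-1$. Theorem \ref{ZP} now gives
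\[ (2m-|I|)-\bigl(2(m-n)-1\bigr)\leq\dim Y\leq2n-\rho. \]
Thus $\rho\leq|I|-1$, and $Y$ is essential.
\end{proof}

\begin{proof}[Proof of Corollary \ref{example}]
The equation $v^2+uv+v=u^3$ defines an elliptic curve $E$ over $\Q$, of discriminant $-26$. Let $V\subseteq Y(1)^2$ be its affine part, embedded by $(x_1,x_2)=(v+\frac12,u+\frac12)$, and let $\alpha:V\to E$ be the inclusion. The coordinates have degrees $3$ and $2$, so $V$ is not a modular curve. For $K=\Q(\mu_{p^\infty})$ the group $E(K)$ is finitely generated, by the modularity of $E$ and the theorem of Kato and Rohrlich \cite[Theorem 14.4]{Kato}. By Theorem \ref{modular} it is enough to show that an essential symmetry $Y$ is the diagonal.

We have $I(Y)=\{1,2\}$, so $Y$ is a curve on which each $x_i$ is linked to one $y_j$ by a modular equation. Let $\hat Y$ be its smooth projective model, with projections $\pi,\pi':\hat Y\to E$. At $P=(0,0)\in E$ the function $u$ is a local parameter and $v$ has a triple zero. Choose $\eta\in\hat Y$ with $\pi(\eta)=P$. At $\eta$ both $x_1$ and $x_2$ take the value $\frac12$, and the ramification index of $x_1$ is three times that of $x_2$.

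As $\frac12$ is not an algebraic integer, it is not a singular modulus. So $y_1(\eta)$ and $y_2(\eta)$ are finite and different from $0$ and $1728$. The two maps $Y_0(N)\to Y(1)$ are unramified away from these two values. Hence linked coordinates have the same ramification index at $\eta$.

It follows that $\pi'(\eta)=(u_0,v_0)$ is an affine point at which one of $u,v$ has three times the ramification index of the other. Since $u$ has degree $2$, this one is $v$, and $x_i$ is linked to $y_i$ for $i=1,2$. The polynomial $u^3-v_0u-(v_0^2+v_0)$ then has a triple root, which forces $u_0=v_0=0$. So $\pi'(\eta)=P$. Each equation $\Phi_N(x_i,y_i)=0$ now gives $\Phi_N(\frac12,\frac12)=0$, and hence $N=1$. Thus $x=y$ on $Y$.
\end{proof}

\section{Uniform versions}\label{sec-uniform}

In this section $V\subseteq S$ is Hodge generic of dimension $n$ and has no symmetry other than the diagonal. We fix a non-constant morphism $\alpha:V\to A$ to a split semiabelian variety. Proposition \ref{gamma} allows the coefficients of a linear relation to vary, and this gives an independence theorem.

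\begin{theorem}\label{independence}
Let $N\geq1$ and let $\Gamma\subseteq A$ have finite rank. There is a dense open subset $U\subseteq V$ with the following property. If $k\leq N$ and $x_1,\dots,x_k\in U$ are distinct points with $c(x_i)\geq n$, then $\alpha(x_1),\dots,\alpha(x_k)$ are $\Z$-linearly independent modulo $\Gamma$.
\end{theorem}

\begin{proof}
For $k\leq N$ let $T_k\subseteq V^k$ be the set of tuples of distinct points with $c(x_i)\geq n$ whose images are dependent modulo $\Gamma$. We claim that no component $Z$ of the closure of $T_k$ dominates every factor.

Suppose that one does. No projection of $Z$ to a pair of factors lies in the diagonal, so none is dense in a symmetry. By Lemma \ref{pairs}, or trivially if $k=1$, the variety $Z$ is Hodge generic in $S^k$. The points of $T_k$ lie on special subvarieties of codimension at least $kn$. So Theorem \ref{ZP} gives $\dim Z\geq kn$, that is, $Z=V^k$.

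Let $\beta+B$ be the smallest coset containing $\alpha(V)$. Then $B\neq0$, and the image of $V^k$ under $(\alpha-\beta)^k$ lies in no proper coset of $B^k$. A relation $\sum u_i\alpha(x_i)\in\Gamma$ implies
\[ \sum u_i(\alpha(x_i)-\beta)\in(\Gamma+\Z\beta)\cap B. \]
Proposition \ref{gamma} gives $kn+\dim B\leq kn$, which is absurd. This proves the claim.

Let $U$ be the complement of the closures of all non-dominant projections to $V$ of all these components, for all $k\leq N$. Every tuple in $T_k$ has an entry outside $U$.
\end{proof}

\begin{theorem}\label{uniform}
Suppose that $V$, $A$, $\alpha$ and the canonical model of $S$ are defined over $K_0$. For all $d\geq1$ and $r\geq0$ there is a dense open subset $U\subseteq V$ such that, for every field $K\supseteq K_0$ for which $A(K)$ has rank at most $r$,
\[ \#\{x\in U(\overline K):\ [K(x):K]\leq d,\ c(x)\geq n\}\leq rd. \]
In particular, if $V$ is a curve, the number of points of its Hodge locus of degree at most $d$ over $K$ is bounded in terms of $V$, $\alpha$, $d$ and $r$ alone.
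\end{theorem}

\begin{proof}
Take the set $U$ constructed in the proof of Theorem \ref{independence}, for $\Gamma=0$ and $N=d(r+1)$. By (F3) the sets $T_k$ are stable under $\Aut(\C/K_0)$, and hence so is $U$. The set we are counting is therefore a union of $\Gal(\overline K/K)$-orbits, each of size at most $d$.

If there were $r+1$ orbits, their traces would be linearly dependent in $A(K)$. This would be a non-trivial relation among the images of at most $N$ distinct points of $U$, contradicting Theorem \ref{independence}. So there are at most $r$ orbits. For the last statement, note that $V\setminus U$ is finite when $V$ is a curve.
\end{proof}

\end{document}
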